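\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\jb}{\bar\jmath}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\dd}{{\rm d}}

\title{Stability of Attractor Flows from a Sum Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Casimir force between a deformation defect and a boundary or defect line drives the bulk moduli of a two dimensional CFT down the gradient of $\ln g$. For deformations by a product of two currents, we determine the second derivative of $\ln g$ without assuming that the boundary or defect preserves the currents. It falls short of its free field value by a sum of non-negative terms. This gives a sharp bound on $g$ at finite deformation and a second order inequality between Casimir energy and entropy release. It also gives stability criteria. A fixed point attracts if the boundary fields sourced by the deformation have weight above $1.372$, and it repels if more than $10.8\%$ of the energy in the current is reflected. Explicit defects show that these numbers cannot be improved beyond $1.354$ and $10.4\%$. The bound on $g$ extends to tachyon-free superconformal D-branes.
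\end{abstract}

\section{Introduction}

A deformation defect separates a conformal field theory from one of its exactly marginal deformations. Brunner and Roggenkamp \cite{BR} used the Casimir force between such defects and a given boundary or defect line to define a flow on the bulk moduli space. They showed in first order perturbation theory that it is the gradient flow of $\ln g$, where $g$ is the ground state degeneracy of the boundary or defect. They also showed that points at which a defect becomes topological are attractors, and that BPS boundary conditions reproduce the attractor flows of $N=2$ supergravity.

First order data do not decide whether any other fixed point attracts, whether the flow converges, or how $g$ changes over a finite distance. These questions require control of the second derivative of $\ln g$. It is known when a symmetry determines $g$, as for the current preserving defects of the free boson \cite{BBDO,BB}, for BPS branes, and for $N=(2,2)$ deformation defects \cite{BBDR}. It is also known at topological points \cite{BR,KSC}. In general it is the finite part of a divergent integral of a two-point function. The subtraction spoils positivity, so unitarity does not directly give it a sign.

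In this article we treat deformations by a product $j\jb$ of a holomorphic and an antiholomorphic current, such as a change of radius. The rest of the theory is arbitrary. The boundary condition or defect has to be elementary and, as in \cite{BR}, to follow the deformation smoothly. It need not preserve any current, and it need not be rational or weakly coupled. Let $\theta$ be the logarithm of the radius and $b$ the one-point coefficient of $j\jb$. Our main result is
\[
\frac{\dd^2\ln g}{\dd\theta^2}=\frac12(1-b^2)(1-\delta)\,,\qquad
\delta=\sum_{p>0}\nu_p\,\frac{\sin^2\pi p}{\pi^2p^3}\,,
\]
where the $\nu_p\geq0$ are squared couplings to boundary states of weight $1+p$. We also bound $\delta$ from above by the lowest of these weights, and from below by the reflected energy.

The sign of $\delta$ can be integrated along the moduli space. The free field formula of Bachas and Brunner \cite{BB} for the entropy released in fusion with a deformation defect then becomes a lower bound for interacting boundaries and defects, at any finite $\theta$. The proportionality of entropy release and Casimir energy, which is the content of the gradient formula of \cite{BR}, becomes an inequality at the next order.

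The two bounds on $\delta$ extend the attractor result of \cite{BR} and give it a quantitative converse. If the boundary fields sourced by $j\jb$ have weight above $h_*\approx1.371$, then $\ln g$ is convex and fixed points attract. Topological defects are the special case in which this weight is $2$, and no fixed point attracts faster. Conversely, an attractor reflects at most a fraction $\tau_*\approx0.107$ of the energy from $j$ into $\jb$. It follows that boundary conditions of the type considered here have no attractors on bosonic tori of dimension below ten.

The method belongs to the family of dispersive sum rules for one dimensional conformal correlators \cite{Mazac,Paulos}. The factor $\sin^2\pi p$ is the double discontinuity of \cite{CH}, and our test functions are band-limited functions of the kind used in classical extremal problems \cite{Vaaler}. Obstructions to deforming a boundary condition with the bulk were studied in \cite{FGK,KS}, and their relation to fusion in \cite{Konechny}. Furuta, Kusuki, Onagi and Tang \cite{FKOT} recently bounded energy transport from below by the square of a current two-point function, and we recover a bound of that type along the way. To our knowledge, the sum rule for the second derivative of $\ln g$ and the bounds which follow from it are new.

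Section \ref{general} derives the sum rule and its consequences. Section \ref{example} gives free boson defects with attractive and with repulsive fixed points, and shows that the factorized form of the perturbation is needed. Section \ref{susy} treats superconformal boundary conditions. Three calculations are placed in appendices.

\section{Current-current deformations and stability of the flows}\label{general}

Consider a unitary CFT with Hermitian currents $j$ and $\jb$ whose two-point functions have unit normalization. The perturbation $\lambda\int\dd^2z\,\varphi$, with $\varphi=j\jb$ and $\dd^2z=\dd x\,\dd y$, is exactly marginal \cite{CS}. We use the coordinate $\theta=\pi\lambda$, so that for a circle $R=R_0e^\theta$. Folding turns a defect deformed on one side into a boundary condition, so it suffices to discuss boundary conditions $B$.

We work in the usual framework of boundary CFT, with convergent operator product expansions, and make two assumptions.
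\begin{itemize}
\item[(A1)] $B$ is unitary, has discrete spectrum and finite $g$, and is elementary: the identity is its only field of weight zero.
\item[(A2)] $B$ lies in a smooth family $B(\theta)$ described by conformal perturbation theory. Apart from the identity, the bulk-boundary OPE of $\varphi$ contains only fields of weight greater than one.
\end{itemize}
The lowest of these weights is called $h_0=1+p_0$. Assumption (A2) is the smoothness condition of \cite{BR}, with marginal fields excluded as well because they trigger a boundary RG flow \cite{FGK}. Boundary fields which do not couple to $\varphi$ are unrestricted.

On the unit disk the normalized one-point function is $\bra\varphi(z)\ket=b/(1-|z|^2)^2$. Let ${\cal E}/\epsilon$ be the Casimir energy between $B$ and the deformation defect ${\cal D}_\theta$ at distance $\epsilon$. The first order results of \cite{BR}, and the flow defined there, are
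\begin{equation}\label{first}
{\cal E}=-\frac{b\,\theta}{4\pi}+O(\theta^2)\,,\qquad
(\ln g)'=-\frac b2\,,\qquad
\frac{\dd\theta}{\dd t}=\frac\pi4\,b\,,
\end{equation}
where a prime denotes $\dd/\dd\theta$.

\subsection*{The second derivative of $\ln g$}

Put $|z|^2=1-e^{-s}$ and define
\begin{equation}
\bra\varphi(z)\varphi(0)\ket=e^sf(s)\,,\qquad
f_0(s)=\frac1{4\sinh^2(s/2)}=\sum_{n\geq1}n\,e^{-ns}\,.
\end{equation}
The function $f_0$ corresponds to the correlator $|z|^{-4}$ of the plane.

The derivative $\partial_\lambda b$ is the integral of the connected two-point function over the disk. The term $|z|^{-4}$, integrated over $\varepsilon<|z|<1$, gives $\pi/\varepsilon^2-\pi$, and minimal subtraction leaves $-\pi$. In the remainder we use $\dd^2z=\pi e^{-s}\dd s$ and obtain
\begin{equation}\label{bprime}
b'=-1+\int_0^\infty\dd s\,\left(f-f_0-b^2e^s\right).
\end{equation}
We will see that this integral converges at both ends.\footnote{For a topological defect $f=f_0$ and $b=0$, so $\partial_\lambda^2\ln g=\pi^2/2$. This agrees with the exact value $g=\sqrt{\cosh\pi\lambda}$ for ${\cal D}_\theta$ and with \cite{KSC}. The Hessian printed in \cite{BR} is half as large, which does not affect the conclusion drawn there.}

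Since $\varphi$ factorizes, its two factors can be moved independently. On the upper half plane, $SL(2,\mathbb R)$ covariance gives
\begin{equation}\label{four}
\bra j(z_1)j(z_2)\jb(\bar w_1)\jb(\bar w_2)\ket=\frac{f(s)/f_0(s)}{z_{12}^2\,\bar w_{12}^2}\,,\qquad
e^{-s}=\frac{(z_1-\bar w_1)(z_2-\bar w_2)}{(z_1-\bar w_2)(z_2-\bar w_1)}\,.
\end{equation}
The only singularity at $z_1=z_2$ is the double pole, and exchanging $z_1$ with $z_2$ reverses the sign of $s$. Hence $f/f_0$ is even and holomorphic near $s=0$. The OPE $j(z_1)j(z_2)=z_{12}^{-2}+2T_j+\dots$, with $T_j=\frac12{:}jj{:}$, yields
\begin{equation}\label{tau}
f/f_0=1+2\tau s^2+O(s^4)\,,\qquad
\bra T_j(z)\bar T_{\jb}(\bar w)\ket=\frac{\tau/2}{(z-\bar w)^4}\,.
\end{equation}
The number $\tau$ is the fraction of energy reflected from $j$ into $\jb$. For a defect between a single free boson and any other CFT, it is the usual energy reflection coefficient on the side of the boson \cite{QRW,MPR}.

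Next we use unitarity. The two-point function of $j(z)$ with a boundary quasi-primary of weight $h$ contains the factor $(z-\bar z)^{h-1}(\bar z-x)^{1-h}$, so holomorphy forces $h=1$. Thus $j$ and $\jb$ have regular boundary limits. They create unit vectors $|j\ket$ and $|\jb\ket$ of weight one, with $\bra j|\jb\ket=-b$. In particular $|b|\leq1$, and
\begin{equation}\label{split}
|\jb\ket=-b\,|j\ket+\sqrt{1-b^2}\,|\kappa\ket
\end{equation}
with a unit vector $|\kappa\ket$ orthogonal to $|j\ket$. Sending $\bar w_1\to\infty$ and $\bar w_2\to0$ in \eqref{four} and passing to the strip $u=\ln z$ gives
\begin{equation}
f(s)=\bra\jb|\,j(u_1)j(u_2)\,|\jb\ket\,,\qquad s=u_1-u_2\,.
\end{equation}

The correlators $\bra jjjj\ket$ and $\bra jjj\jb\ket$ obey Wick's theorem for every $B$. Indeed, a normal ordered product of $n$ currents expands into holomorphic quasi-primaries of weight at least $n$ and their derivatives. These have no one-point function, and for $n=3$ they have no two-point function with $\jb$. It follows that $\bra j|jj|j\ket=f_0+2\cosh s$ and $\bra j|jj|\kappa\ket=0$. Therefore
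\begin{equation}\label{decomp}
f=f_0+2b^2\cosh s+(1-b^2)F(s)\,,\qquad f_0+F=\bra\kappa|\,j(u_1)j(u_2)\,|\kappa\ket\,.
\end{equation}
The first two terms of $f$ are the Wick contractions of \eqref{four}, so $F$ measures the interaction at the boundary. If $|b|=1$ we set $F=0$.

For $|b|<1$ the function $F$ has the following two properties.
\begin{itemize}
\item[(P1)] $F$ is even and holomorphic near $s=0$.
\item[(P2)] For $s>0$ one has $f_0+F=\sum_{p\geq p_0}\nu_p\,e^{-ps}$ with $\nu_p\geq0$.
\end{itemize}
The second follows by inserting a complete set of states between the currents: $\nu_p$ is the squared norm of the component of $j|\kappa\ket$ of weight $1+p$. The vacuum does not occur because $\bra j|\kappa\ket=0$. Other weights below $h_0$ do not occur because they are absent from $f$, to which both parts of \eqref{split} contribute non-negatively.

Inserting \eqref{decomp} into \eqref{bprime} gives
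\begin{equation}\label{hess}
(\ln g)''=-\frac{b'}2=\frac12(1-b^2)(1-\delta)\,,\qquad \delta=\int_0^\infty F(s)\,\dd s\,.
\end{equation}
At this stage $F$ is a difference of two positive functions, and $\delta$ has no evident sign.

\subsection*{The sum rule}

Let $\hat F(k)=\int_{\mathbb R}F(s)e^{iks}\dd s$, so that $\hat F(0)=2\delta$. Let $\Psi(p)=\int\cos(pv)\,\dd m(v)$, where $m$ is any finite, even, real measure on $[-2\pi,2\pi]$. Appendix \ref{apprule} shows that $F$ is holomorphic on the whole strip $|{\rm Im}\,s|<2\pi$, and deduces that
\begin{equation}\label{rule}
2\delta\,\Psi(0)-\Psi(ik)\hat F(k)=2k^2\left[\sum_p\frac{\nu_p\,\Psi(p)}{p\,(p^2+k^2)}-\sum_{n\geq1}\frac{\Psi(n)}{n^2+k^2}\right]
\end{equation}
for $|{\rm Im}\,k|<\min(1,p_0)$. We use this identity three times.

First take $\Psi=\sin^2\pi p$, which removes the second sum. Then
\begin{equation}\label{Fhat}
\hat F(k)=\frac{2k^2}{\sinh^2\pi k}\sum_p\frac{\nu_p\sin^2\pi p}{p\,(p^2+k^2)}\,,
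\end{equation}
and at $k=0$ we arrive at the main result
\begin{equation}\label{main}
\delta=\sum_p\nu_p\,\frac{\sin^2\pi p}{\pi^2p^3}\;\geq\;0\,.
\end{equation}
By \eqref{Fhat}, $\delta$ vanishes if and only if $F$ does, that is, if and only if \eqref{four} obeys Wick's theorem.

For the other two applications take $\Psi=W_\mu^2$, where
\begin{equation}
W_\mu(p)=(1-\mu)\frac{\sin\pi p}{\pi p}+\mu\cos\pi p\,,\qquad\mu\in\mathbb R\,.
\end{equation}
This is admissible because $W_\mu$ is the Fourier transform of an even measure on $[-\pi,\pi]$. We have $\Psi(0)=1$ and $\Psi(n)=\mu^2$. In terms of
\[
w=\pi k\coth\pi k-1=2k^2\sum_{n\geq1}\frac1{n^2+k^2}\,,
\]
the identity \eqref{rule} becomes
\begin{equation}\label{Wrule}
\frac{\sinh^2\pi k}{\pi^2k^2}\,(1+\mu w)^2\,\hat F(k)=2\delta+\mu^2w-2k^2\sum_p\frac{\nu_p\,W_\mu(p)^2}{p\,(p^2+k^2)}\,.
\end{equation}

Choose $k=ia$ with $0<a<\min(1,p_0)$, and $\mu=-1/w=1/(1-\pi a\cot\pi a)$. The left hand side vanishes, $\mu^2w=-\mu$, and the last term is non-negative. Hence $2\delta\leq\mu$. Letting $a$ increase to $\min(1,p_0)$ gives
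\begin{equation}\label{gap}
\delta\leq\delta_{\max}(h_0)=
\begin{cases}
\dfrac1{2\,(1-\pi p_0\cot\pi p_0)}\,,&1<h_0<2\,,\\[2ex]
0\,,&h_0\geq2\,.
\end{cases}
\end{equation}
This function decreases on $(1,2)$. It equals one where $\tan\pi p_0=2\pi p_0$, that is at $\pi p_0\approx1.1656$, or
\begin{equation}
h_0=h_*\approx1.371\,.
\end{equation}

Finally choose $k$ real and $\mu=2\delta$. Now the last term of \eqref{Wrule} is non-positive, so
\begin{equation}
0\leq\hat F(k)\leq\frac{\pi^2k^2}{\sinh^2\pi k}\,\frac{2\delta}{1+2\delta w}\,,
\end{equation}
where the lower bound comes from \eqref{Fhat}. By \eqref{tau} and \eqref{decomp}, $\tau=b^2+\frac12(1-b^2)F(0)$. Integrating over $k$ therefore gives
\begin{equation}\label{refl}
0\leq\frac{\tau-b^2}{1-b^2}\leq\Lambda(\delta)=\frac1{\pi^2}\int_0^\infty\frac{x^2}{\sinh^2x}\,\frac{\delta\;\dd x}{1+2\delta\,(x\coth x-1)}\,.
\end{equation}
The left inequality is a quadratic bound of the type found in \cite{FKOT}. The right one bounds $\delta$ from below, because $\Lambda$ is strictly increasing. The value which matters for stability is\footnote{At $x=0,\frac12,\dots,\frac92$ the integrand is $1$, $0.791$, $0.445$, $0.214$, $0.097$, $0.042$, $0.018$, $0.007$, $0.003$, $0.001$, and the trapezoidal rule gives $1.06$ for the integral. The integrand is even and holomorphic for $|{\rm Im}\,x|\leq1$, so the error of the rule is of order $e^{-4\pi}$. For comparison, $\pi^2/9\approx1.097$.}
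\begin{equation}
\tau_*=\Lambda(1)=\frac1{\pi^2}\int_0^\infty\frac{x^2\,\dd x}{\sinh x\,(2x\cosh x-\sinh x)}\approx0.107<\frac19\,.
\end{equation}

\subsection*{Fixed points}

At a fixed point $\theta_*$ one has $b=0$. By \eqref{first} and \eqref{hess} the linearized flow is
\begin{equation}
\frac{\dd}{\dd t}(\theta-\theta_*)=-\frac\pi4(1-\delta)(\theta-\theta_*)\,.
\end{equation}
The relaxation rate is thus at most $\pi/4$, its value for a topological defect. By \eqref{Fhat} and \eqref{refl} this value is attained exactly when $\tau=0$. The bounds \eqref{gap} and \eqref{refl} give
\begin{equation}\label{criteria}
h_0>h_*\;\Longrightarrow\;\theta_*\text{ attracts}\,,\qquad\qquad
\tau>\tau_*\;\Longrightarrow\;\theta_*\text{ repels}\,.
\end{equation}
For instance, a defect which satisfies (A1) and (A2) and stabilizes the radius of a free boson must transmit more than $89\%$ of the incident energy, whatever the theory on its other side.

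Both statements in \eqref{criteria} refer to the line generated by $j\jb$. The second also constrains the flow on any larger moduli space, since a local minimum of $g$ is a local minimum along every line. Take a bosonic torus $T^d$ with orthonormal currents $j_a$ and $\jb_c$, and suppose that (A1) holds and that (A2) holds for all $j_a\jb_c$. At a local minimum of $g$ on the Narain moduli space, each reflection coefficient obeys $\tau_{ac}\leq\tau_*$. For a boundary condition, however, the gluing condition $T=\bar T$ gives $\sum_c\tau_{ac}=1$. Hence $d\,\tau_*\geq1$, and there are no such attractors for $d\leq9$.

\subsection*{Finite deformations}

Equations \eqref{hess} and \eqref{main} hold at every point of the family, so they can be integrated. Together with \eqref{first} they give
\begin{equation}\label{ode}
(g^2)''-g^2=-(1-b^2)\,\delta\,g^2\leq0\,.
\end{equation}
For a circle, this says that $R\,g^2$ is a concave function of $R^2$. Variation of constants yields
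\begin{equation}\label{finite}
g^2(\theta)=g^2(0)\big(\cosh\theta-b(0)\sinh\theta\big)-\int_0^\theta\dd\vartheta\,\sinh(\theta-\vartheta)\,\big[(1-b^2)\,\delta\,g^2\big](\vartheta)\,,
\end{equation}
and the integral is non-negative for both signs of $\theta$. The defect ${\cal D}_\theta$ has $g$-factor $\sqrt{\cosh\theta}$ \cite{BR}. The entropy released when it fuses with $B$ therefore obeys
\begin{equation}\label{release}
\Delta(\theta):=\ln\frac{g(0)\sqrt{\cosh\theta}}{g(\theta)}\;\geq\;-\frac12\ln\big(1-b(0)\tanh\theta\big)\,.
\end{equation}
The first order Casimir force at one point thus bounds $g$ along the whole family. Equality holds if and only if $F=0$ between $0$ and $\theta$. This is the case for the symmetry preserving defects of \cite{BB}, so the bound is sharp.

The upper bound on $\delta$ gives global convergence. Suppose that the family exists for all real $\theta$, that $h_0(\theta)\geq h>h_*$ throughout, and that $|b|<1$ at one point. Put $\gamma=1-\delta_{\max}(h)>0$ and $y={\rm artanh}\,b$. Equation \eqref{hess} reads $y'=\delta-1$, so
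\begin{equation}
-1\leq y'\leq-\gamma\,.
\end{equation}
Hence $y$ is finite everywhere and has exactly one zero $\theta_*$, which is the global minimum of $g$. The distance $D=|\theta-\theta_*|$ satisfies $\gamma D\leq|y|\leq D$ and $\dd D/\dd t=-\frac\pi4\tanh|y|$. Integration gives
\begin{equation}\label{converge}
\sinh\big(\gamma D(t)\big)\leq e^{-\pi\gamma t/4}\sinh\big(\gamma D(0)\big)\,,\qquad
\sinh D(t)\geq e^{-\pi t/4}\sinh D(0)\,.
\end{equation}
Every trajectory converges exponentially to $\theta_*$, and none is faster than the free boson solution found in \cite{BR}.

\subsection*{Casimir energy at second order}

The deformation defect acts on the vacuum as \cite{BR}
\[
{\cal D}_\theta|\Omega\ket=\sqrt{\cosh\theta}\,\exp\Big(\tanh\theta\sum_{n>0}\frac{a_{-n}\bar a_{-n}}n\Big)|\Omega\ket\,,
\]
where $a_n$ and $\bar a_n$ are the modes of the currents. This formula involves only vacuum correlators of the currents, so it does not depend on the rest of the theory.

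The boundary state, divided by $g$, pairs the vacuum Fock spaces of $j$ and $\jb$. Identifying the two turns this pairing into an operator $S$. On a cylinder of circumference $U$, the amplitude between $B$ and ${\cal D}_\theta$ is then $g\sqrt{\cosh\theta}\,Z$, where
\begin{equation}
Z={\rm tr}\left(S\,(\tanh\theta)^{\hat n}q^{L_0}\right),\qquad q=e^{-\beta}\,,\qquad\beta=\frac{4\pi\epsilon}U\,,
\end{equation}
and $\hat n$ counts oscillators.

Conformal invariance of $B$ implies that $S$ commutes with $L_0$ and $L_{\pm1}$. Its one-particle block is therefore the number $b$. The two-particle space contains one $sl_2$ representation of lowest weight $\ell+1$ for each odd $\ell>0$. We write the corresponding eigenvalue of the two-particle block as $b^2+(1-b^2)\sigma_\ell$. Appendix \ref{apptwo} shows that
\begin{equation}\label{sigma}
\sigma_\ell\geq0\,,\qquad\delta=2\sum_{\ell\ {\rm odd}}(2\ell+1)\,\sigma_\ell\,,\qquad\tau=b^2+(1-b^2)\sigma_1\,.
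\end{equation}
Expanding in $\theta$,
\begin{equation}
\ln Z=\theta\,\frac{bq}{1-q}+\theta^2\left[\frac{b^2}2\frac{q^2}{1-q^2}+(1-b^2)\sum_\ell\sigma_\ell\,\frac{q^{\ell+1}}{1-q}\right]+O(\theta^3)\,.
\end{equation}

As $\beta\to0$, each order takes the form $-4\pi{\cal E}/\beta-\Delta+o(1)$. The limit can be taken termwise, because $|q^{\ell+1}/(1-q)-1/\beta|\leq\ell+1$ and the sum in \eqref{sigma} converges. We find
\begin{align}
{\cal E}&=-\frac1{4\pi}\Big[b\,\theta+\Big(\frac{b^2}4+(1-b^2)\sum_\ell\sigma_\ell\Big)\theta^2\Big]+O(\theta^3)\,,\\
\Delta&=\frac b2\,\theta+\frac14\big(b^2+(1-b^2)\,\delta\big)\theta^2+O(\theta^3)\,.
\end{align}
The second line reproduces \eqref{hess} from fusion, without any subtraction in the bulk. Combining the two lines gives
\begin{equation}
\Delta+2\pi{\cal E}=\Big(\frac{b^2}8+(1-b^2)\sum_\ell\ell\,\sigma_\ell\Big)\theta^2+O(\theta^3)\,.
\end{equation}
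The absence of a linear term is the gradient formula of \cite{BR}. By \eqref{sigma} the quadratic coefficient is at least $\tau/8$, and it vanishes exactly when $\tau=0$. At a fixed point with $\tau>0$, small deformation defects of either sign are attracted and release entropy when they fuse.

\section{Example: Symmetry breaking defects of the free boson}\label{example}

Take a deformation defect between the circle of self-dual radius and a circle of another radius. It reflects the current $i\partial X$ of the self-dual side with an amplitude $r$, which can be given any value in $(-1,1)$ by choosing the other radius \cite{BBDO,BR}. The self-dual theory also contains the currents
\begin{equation}
j=\sqrt2\cos(\sqrt2X)\,,\qquad\jb=\sqrt2\cos(\sqrt2\bar X)\,,
\end{equation}
and we deform it by $j\jb$. After an $SU(2)\times SU(2)$ rotation this is an ordinary change of radius, in the presence of a rotated defect which breaks the current algebra when $r\neq0$.

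\subsection*{The two-point function}

Fold the theory and use the gluing condition to express everything through two holomorphic bosons. The exponentials in $j$ and $\jb$ then have charge vectors $\pm\alpha$ and $\pm\bar\alpha$ in $\mathbb R^2$, with $\alpha^2=\bar\alpha^2=2$ and $\alpha\cdot\bar\alpha=2r$. The two vectors are linearly independent, so their charges must cancel separately. In particular $b=0$, and the self-dual radius is a fixed point.

There are four neutral terms in \eqref{four}, each normalized by the limit $z_1\to z_2$. Two of them contribute $\frac14e^{2rs}$ to $f/f_0$, and two contribute $\frac14e^{-2rs}$. Thus
\begin{equation}
f=\cosh(2rs)\,f_0\,,\qquad\tau=r^2\,,\qquad h_0=2-2|r|\,.
\end{equation}

We take $|r|<\frac12$, so that $h_0>1$. In this range there is no obstruction at any order of perturbation theory. Products of $\varphi$ generate boundary fields of charge $m\alpha+n\bar\alpha$ with $m\equiv n$ mod $2$. If the charge is non-zero, their weight is at least $m^2+n^2+2rmn\geq2-2|r|>1$. The neutral fields of weight one are the two boundary currents. They are odd under the reflection of both bosons, which preserves $\varphi$ and the defect, so they are not generated.

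\subsection*{Attractors and repellers}

The integral in \eqref{hess} is elementary:
\begin{equation}\label{exdelta}
\delta=\int_0^\infty\frac{\cosh2rs-1}{4\sinh^2(s/2)}\,\dd s=\frac12\big(1-2\pi r\cot2\pi r\big)\,.
\end{equation}
This provides a check of the sum rule. Here $\nu_p=n/2$ at $p=n\pm2r$ for $n\geq1$, so \eqref{main} gives
\[
\delta=\frac{\sin^22\pi r}{2\pi^2}\sum_{n\in\mathbb Z}\frac n{(n+2r)^3}\,.
\]
The standard sums $\sum_n(n+a)^{-2}=\pi^2/\sin^2\pi a$ and $\sum_n(n+a)^{-3}=\pi^3\cos\pi a/\sin^3\pi a$ turn this into \eqref{exdelta}.

The second derivative is therefore $(\ln g)''=\frac14(1+2\pi r\cot2\pi r)$. It changes sign at $|r|=r_c$, where $\tan2\pi r_c=-2\pi r_c$ and $2\pi r_c\approx2.0288$. For $0<|r|<r_c$ the fixed point is a partially reflecting attractor. For $r_c<|r|<\frac12$ it is a local maximum of $g$ along the line, and repels. Neither type occurs in the one-sided flows of the symmetry preserving defects.

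At the transition,
\begin{equation}
\tau=r_c^2\approx0.104\,,\qquad h_0=2-2r_c\approx1.354\,.
\end{equation}
The optimal constants in \eqref{criteria} thus lie between $1.354$ and $h_*\approx1.371$, and between $0.104$ and $\tau_*\approx0.107$. We have not determined them within these intervals.

At $r=\frac14$ both bounds on $\delta$ are attained. There $h_0=\frac32$, $\delta=\frac12$ and $\tau=\frac1{16}$, while
\[
\delta_{\max}(\tfrac32)=\frac12\,,\qquad\Lambda(\tfrac12)=\frac1{2\pi^2}\int_0^\infty\frac{x\,\dd x}{\sinh x\cosh x}=\frac1{16}\,.
\]

\subsection*{Perturbations which do not factorize}

The inequality \eqref{ode} does not hold for all exactly marginal fields. Take a two-torus with one Dirichlet and one Neumann direction, and the shear $\varphi=(j_1\jb_2+j_2\jb_1)/\sqrt2$. Wick's theorem gives $b=0$ and $f=f_0-e^{-s}$. Equation \eqref{bprime} still applies and yields $(\ln g)''=1$, which is twice the largest value allowed for a single product of currents.

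\section{Supersymmetric version and D-brane masses}\label{susy}

For superconformal boundary conditions (A2) is too restrictive. The OPE of $\varphi$ may contain relevant fields of even fermion number which are not supersymmetric perturbations. They only cause power divergences and do not signal an instability. We now show that \eqref{main} survives their presence.

Let $j$ and $\jb$ be the superpartners of free fermions $\psi$ and $\bar\psi$ in an $N=(1,1)$ theory. Let $B$ satisfy (A1), preserve an $N=1$ superconformal algebra, and lie in a smooth family. In place of the condition on the OPE of $\varphi$, we assume that all states in $j(u)|\bar\psi\ket$ have weight greater than $\frac12$. The lowest of these weights is now called $\frac12+p_0$.

On the strip, in the Neveu--Schwarz sector, define
\begin{equation}
f_\psi(s)=\bra\bar\psi|\,j(u_1)j(u_2)\,|\bar\psi\ket\,,\qquad
K(s)=2\sinh\frac s2\;\bra\bar\psi|\,\psi(u_1)\psi(u_2)\,|\bar\psi\ket\,.
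\end{equation}
Both $f_\psi-f_0$ and $K$ are even and holomorphic near $s=0$, since currents commute and fermions anticommute. Appendix \ref{appward} proves the Ward identity
\begin{equation}\label{ward}
f=f_\psi+\partial_s^2K\,.
\end{equation}
Inserting a complete set of states and using (A1) gives
\begin{equation}\label{Kexp}
K=b^2e^s+\sum_{E>0}c_E\,e^{(1-E)s}
\end{equation}
with real coefficients $c_E$. Here we used $|\bra\psi|\bar\psi\ket|=|b|$, which holds because $G_{-1/2}$ maps states of weight $\frac12$ annihilated by $G_{1/2}$ isometrically to states of weight one.

These formulas explain the new assumption. The states in $j|\bar\psi\ket$ have odd fermion number, and one of weight below $\frac12$ would be an open string tachyon. One of weight exactly $\frac12$ would give a constant term in $f_\psi$. By \eqref{Kexp}, $\partial_s^2K$ cannot cancel it, so $\varphi$ would source a marginal boundary field. The assumption therefore holds for every tachyon-free brane whose deformation is unobstructed.

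We now split $|\bar\psi\ket$ as in \eqref{split}, into a multiple of $|\psi\ket$ and an orthogonal part. The correlator $\bra\psi jj\bar\psi\ket$ obeys Wick's theorem, because $\psi\,{:}jj{:}$ contains only quasi-primaries of weight at least $\frac52$. So the cross terms vanish, and $\bra\psi|jj|\psi\ket=f_0$. It follows that
\begin{equation}
f_\psi=f_0+(1-b^2)F\,,
\end{equation}
where this new function $F$ again has the properties (P1) and (P2).

Cut off the integral \eqref{bprime} at $s=L$, which corresponds to a distance of order $e^{-L}$ from the boundary. Since $\partial_sK(0)=0$, it equals
\begin{equation}
(1-b^2)\int_0^LF\,\dd s+b^2+\sum_{E>0}(1-E)\,c_E\,e^{(1-E)L}\,.
\end{equation}
The terms with $E>1$ vanish as $L\to\infty$, and the term with $E=1$ is absent. Those with $0<E<1$ are fractional power divergences, which boundary counterterms remove without a finite remainder. Hence \eqref{hess} holds with the new $F$.

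Appendix \ref{apprule} applies to this $F$ as well. The sum rule \eqref{main}, the bound \eqref{gap} with $h_0=1+p_0$, and the consequences \eqref{ode}--\eqref{converge} therefore all remain valid. The bound on $\tau$ and the statement about tori do not carry over, because $F(0)$ now measures energy transfer between $j$ and $\bar\psi$.

The mass $M$ of a D-particle is proportional to $g$ at fixed lower dimensional string coupling. Consider a compactification on a circle times any unitary superconformal theory. Along any smooth family of elementary tachyon-free branes, BPS or not, \eqref{finite} gives
\begin{equation}
M^2(R)\leq M^2(R_0)\left(\frac{1-b}2\,\frac R{R_0}+\frac{1+b}2\,\frac{R_0}R\right),\qquad b=b(R_0)\,.
\end{equation}
Flat branes saturate this bound. For comparison, a BPS bound state of D0- and D4-branes on $T^4$ without $B$-field has mass $m_4e^{\theta/2}+m_0e^{-\theta/2}$, with $m_0,m_4>0$, when one radius is varied. Inserting this into \eqref{ode} gives $\delta=\frac12$. Along that line, its black hole attractor is approached at half the rate of a topological point.

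\appendix

\section{Analyticity and proof of the sum rule}\label{apprule}

Put $\eta=e^{-s}$. The boundary OPE expands the two-point function of a Hermitian bulk scalar into $sl_2$ blocks with non-negative coefficients \cite{MO}. For $\varphi$ this reads
\begin{equation}\label{blocks}
\eta f=\sum_hB_h^2\,k_h(\eta)\,,\qquad k_h(\eta)=\eta^h\,{}_2F_1(h,h;2h;\eta)\,,
\end{equation}
and converges for $0<\eta<1$. In the radial variable $\rho=\eta/(1+\sqrt{1-\eta})^2$ of \cite{HR},
\[
k_h=(4\rho)^h\,{}_2F_1\big(\tfrac12,h;h+\tfrac12;\rho^2\big)
\]
is a series with non-negative coefficients. So \eqref{blocks} converges absolutely and locally uniformly for $0<|\rho|<1$, on any branch of $\ln\rho$.

On the domain ${\cal U}=\{{\rm Re}\,s>0\}\cup\{0<|{\rm Im}\,s|<2\pi\}$ we have $\eta\notin[1,\infty)$. There $|\rho|<1$, and $\ln\rho=-s-2\ln(1+\sqrt{1-\eta})$ is holomorphic. Hence $F$ is holomorphic on ${\cal U}$. In Section \ref{susy}, $K/(e^s-1)$ has an expansion of the form \eqref{blocks}, because it is the two-point function of the scalar $i\psi\bar\psi$ with its kinematic factor removed. By \eqref{ward} the same conclusion holds there.

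By (P1), $F(s)=F(-s)$ near $s=0$. This identity extends to the two strips which make up ${\cal U}\cap(-{\cal U})$. Thus $F$ continues to an even holomorphic function on $|{\rm Im}\,s|<2\pi$. By (P2),
\begin{equation}\label{Fseries}
F(s)=\sum_p\nu_p\,e^{-ps}-\sum_{n\geq1}n\,e^{-ns}\qquad({\rm Re}\,s>0)\,.
\end{equation}
So $F=O(e^{-a_0|{\rm Re}\,s|})$ for $|{\rm Re}\,s|\geq1$, uniformly in ${\rm Im}\,s$, where $a_0=\min(1,p_0)$. Moreover
\begin{equation}\label{moment}
\sum_p\frac{\nu_p}{p^3}=\frac12\int_0^\infty s^2(f_0+F)\,\dd s<\infty\,.
\end{equation}

For $0<\omega<1$ and real $s$, let $F_\omega(s)=\int F(s+i\omega v)\,\dd m(v)$. This function is smooth and even. For $|{\rm Im}\,k|<a_0$ we compute
\[
I=\int_{\mathbb R}(1-\cos ks)\,F_\omega(s)\,\dd s
\]
in two ways. Shifting contours inside the strip shows that the Fourier transform of $F_\omega$ is $\Psi(i\omega k)\hat F(k)$. Hence
\[
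I=2\delta\,\Psi(0)-\Psi(i\omega k)\hat F(k)\,.
\]
On the other hand, for $s>0$ the function $F_\omega$ is given by \eqref{Fseries} with each exponential $e^{-ps}$ multiplied by $\Psi(\omega p)$. We may integrate termwise, since $\Psi$ is bounded on the real line and $|1-\cos ks|\,(2f_0+F)$ is integrable. This gives
\[
I=2k^2\left[\sum_p\frac{\nu_p\,\Psi(\omega p)}{p\,(p^2+k^2)}-\sum_{n\geq1}\frac{\Psi(\omega n)}{n^2+k^2}\right].
\]
By \eqref{moment} and dominated convergence we can let $\omega\to1$, which proves \eqref{rule}.

\section{Two-particle amplitudes}\label{apptwo}

Let $\zeta_s=\coth(s/2)$. In the channel $j\times j$ of \eqref{four}, the representation of lowest weight $\ell+1$ contributes its eigenvalue of $S$ times a universal multiple of $k_{\ell+1}(1-\eta)$. This block is proportional to the Legendre function $Q_\ell(\zeta_s)$.

The multiples are fixed by the Dirichlet condition, for which $S=1$ and
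\[
\frac f{f_0}=1+\frac4{(\zeta_s-1)^2}+\frac4{(\zeta_s+1)^2}=1+4\sum_{\ell\ {\rm odd}}\ell(\ell+1)(2\ell+1)\,Q_\ell(\zeta_s)\,.
\]
The second equality follows by differentiating Heine's formula $(\zeta-x)^{-1}=\sum_\ell(2\ell+1)P_\ell(x)Q_\ell(\zeta)$ at $x=\pm1$. Comparing with \eqref{decomp} gives
\begin{equation}\label{partial}
\sinh^2(s/2)\,F(s)=\sum_{\ell\ {\rm odd}}\ell(\ell+1)(2\ell+1)\,\sigma_\ell\,Q_\ell(\zeta_s)\,.
\end{equation}
Since $Q_1(\zeta_s)=s^2/12+\dots$, we have $F(0)=2\sigma_1$. This is the last relation in \eqref{sigma}.

Now let $A(v)=\sum_p\nu_p\sin^2(\pi p)\,e^{-pv}\geq0$. Equation \eqref{Fhat} says that
\[
\hat F(k)=\frac2{\sinh^2\pi k}\int_0^\infty A(v)\,(1-\cos kv)\,\dd v\,.
\]
With $c(s)=s\coth(s/2)$ one has $\int_{\mathbb R}\dd k\,(1-\cos ks)/\sinh^2\pi k=(c(s)-2)/\pi$. Fourier inversion then gives
\begin{equation}\label{disp}
F(s)=\frac1{2\pi^2}\int_0^\infty A(v)\,\big[c(s+v)+c(s-v)-2c(s)\big]\,\dd v\,.
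\end{equation}

Heine's formula and the orthogonality of the $P_\ell$ imply
\[
\sum_{\ell\geq0}(2\ell+1)\,Q_\ell(\zeta)Q_\ell(\tilde\zeta)=\frac{Q_0(\zeta)-Q_0(\tilde\zeta)}{\tilde\zeta-\zeta}\,.
\]
We average this over $\tilde\zeta=\pm\zeta_v$, using $Q_\ell(-\zeta)=(-1)^{\ell+1}Q_\ell(\zeta)$ and $Q_0(\zeta_s)=s/2$. The result is
\[
\sum_{\ell\ {\rm odd}}(2\ell+1)\,Q_\ell(\zeta_s)Q_\ell(\zeta_v)=\frac14\sinh^2(s/2)\,\big[c(s+v)+c(s-v)-2c(s)\big]\,.
\]
All terms are positive, so this can be inserted into \eqref{disp} and integrated termwise. Expansions in the functions $Q_\ell\sim\zeta^{-\ell-1}$ are unique, and comparison with \eqref{partial} gives
\begin{equation}
\sigma_\ell=\frac2{\pi^2\ell(\ell+1)}\int_0^\infty A(v)\,Q_\ell(\zeta_v)\,\dd v\;\geq\;0\,.
\end{equation}

Finally, we integrate \eqref{partial} using $\dd s/\sinh^2(s/2)=-2\,\dd\zeta_s$ and $\int_1^\infty Q_\ell\,\dd\zeta=1/(\ell(\ell+1))$. This gives $\delta=2\sum_\ell(2\ell+1)\sigma_\ell$ and completes the proof of \eqref{sigma}.

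\section{The supersymmetric Ward identity}\label{appward}

On the strip, the preserved supercharges with $r=\pm\frac12$ act as
\[
\{G_r,\psi(u)\}=e^{ru}j(u)\,,\qquad[G_r,j(u)]=\partial_u\big(e^{ru}\psi(u)\big)\,.
\]
We have $G_{1/2}|\bar\psi\ket=0$ and $\{G_{1/2},G_{-1/2}\}=2L_0$, and $|\jb\ket=G_{-1/2}|\bar\psi\ket$ up to a phase. Abbreviate $j_i=j(u_i)$ and $\psi_i=\psi(u_i)$. Then
\[
f=\bra\bar\psi|\,G_{1/2}\,j_1j_2\,G_{-1/2}\,|\bar\psi\ket=f_\psi-\bra\bar\psi|\,\{G_{1/2},[G_{-1/2},j_1j_2]\}\,|\bar\psi\ket\,.
\]
The double bracket is
\[
\{G_{1/2},[G_{-1/2},j_1j_2]\}=(\partial_1+\partial_2)(j_1j_2)+\partial_1\partial_2\Big(2\sinh\frac{u_1-u_2}2\;\psi_1\psi_2\Big)\,.
\]
Expectation values in $|\bar\psi\ket$ depend only on $s=u_1-u_2$. The first term therefore drops out, and the second gives $-\partial_s^2K$. This proves \eqref{ward}.

\end{document}
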